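\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\newcommand{\AEXP}{\mathbf{AEXP_{pol}}}
\newcommand{\Psp}{\mathbf{PSPACE}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\FragB}{\mathsf{A\overline{A}B\overline{B}\,\overline{E}}}
\newcommand{\FragE}{\mathsf{A\overline{A}E\overline{B}\,\overline{E}}}
\newcommand{\BEbar}{\mathsf{B\overline{E}}}
\newcommand{\EBbar}{\mathsf{E\overline{B}}}
\newcommand{\ABEbar}{\mathsf{AB\overline{E}}}
\newcommand{\AbarEBbar}{\mathsf{\overline{A}E\overline{B}}}
\newcommand{\hsA}{\langle A\rangle}
\newcommand{\hsB}{\langle B\rangle}
\newcommand{\hsAt}{\langle\overline{A}\rangle}
\newcommand{\hsBt}{\langle\overline{B}\rangle}
\newcommand{\hsEt}{\langle\overline{E}\rangle}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Prop}{\mathcal{AP}}
\newcommand{\Lang}{\mathcal{L}}
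\newcommand{\Summ}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\seq}{\mathit{seq}}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\lst}{lst}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\Suff}{Suff}
\DeclareMathOperator{\dB}{d_B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Model Checking the Maximal Fragments\\
of the Interval Temporal Logic HS is $\AEXP$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the model checking problem for the fragments $\FragB$ and $\FragE$ of the interval temporal logic $\HS$, with regular expressions as atomic formulas. Bozzelli, Molinari, Montanari, and Peron proved it complete for $\AEXP$, that is, for alternating exponential time with polynomially many alternations. We give a short, self-contained proof of their theorem, including their bound on the number of alternations and the hardness of $\BEbar$ and $\EBbar$. The upper bound rests on one induction on formulas and one counting argument. The lower bound uses an encoding of Boolean functions in which every word is a valid code, so that codes never have to be checked. The same reduction applies under the homogeneity assumption, and shows that the two maximal fragments are $\AEXP$-complete in that setting too.
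\end{abstract}

\section{Introduction}

Model checking (MC) asks whether a finite description of a system, usually a Kripke structure, meets a specification. When the specification is written in an interval temporal logic, formulas are evaluated on finite stretches of computations. The reference logic of this kind is Halpern and Shoham's $\HS$~\cite{HS91}. Its modalities include \emph{meets} ($\mathsf{A}$), \emph{started-by} ($\mathsf{B}$), \emph{finished-by} ($\mathsf{E}$), and their inverses, and a fragment is named by listing the modalities it allows.

MC for $\HS$ is decidable under the \emph{homogeneity assumption}, by which a proposition letter is true of an interval when it is true of all its states~\cite{MMMPP16}. In that setting, Molinari, Montanari, and Peron placed the syntactically maximal fragments $\FragB$ and $\FragE$ in $\mathbf{EXPSPACE}$~\cite{MMP18}. A more general way of labeling intervals, by regular expressions, is due to Lomuscio and Michaliszyn~\cite{LM15}. For this labeling, Bozzelli, Molinari, Montanari, and Peron determined the exact complexity of the two fragments~\cite{BMMP17} (see also~\cite{BMMP20,Mol19}).

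\begin{theorem}[\cite{BMMP17}]\label{thm:main}
MC with regular expressions is $\AEXP$-complete for $\FragB$ and for $\FragE$. It is $\AEXP$-hard already for $\BEbar$ and for $\EBbar$.
\end{theorem}

In this paper, we give a simpler proof of Theorem~\ref{thm:main}. We keep the three stages of the original proof and replace the argument in each.

The first stage shows that traces of exponential length suffice. In~\cite{BMMP17}, one defines prefix bisimilarity, proves that it respects concatenation and preserves formulas, and contracts traces by means of skeleton samplings, iterated samplings, and sampling words. We work with interchangeability in all contexts, which respects concatenation and preserves formulas by definition. A single lemma bounds the number of its classes along a trace, and nothing is sampled.

The second stage is the algorithm. The original one contracts the current trace whenever it is extended. We bound only the piece that is added, so the algorithm is just the evaluation of the semantics. The sharper count of alternations given in~\cite{BMMP17} is obtained by passing to prenex form.

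The third stage is the lower bound. The original reduction goes through a purpose-built alternating multi-tiling problem, and needs formulas for the completeness, uniqueness, adjacency, and coherence of several kinds of codes. We translate second-order Boolean sentences quantifier by quantifier, using an encoding in which every word denotes a Boolean function. The resulting formula only tests first and last states of traces, and this can also be done under homogeneity. We thus close the gap left for that setting in~\cite{BMMP17}, of which we know no earlier resolution (Table~\ref{tab:overview}).

\begin{table}[t]
\centering
\caption{Complexity of MC for $\FragB$ and $\FragE$.}\label{tab:overview}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Homogeneity & Regular expressions\\
\hline
Bounds in~\cite{BMMP17} & $\Psp$-hard, in $\AEXP$ & $\AEXP$-complete\\
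Proved here & $\AEXP$-complete & $\AEXP$-complete\\
Hard subfragments & $\ABEbar$, $\AbarEBbar$ & $\BEbar$, $\EBbar$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Summaries of traces, and the device of guessing the truth values of the $\hsA$- and $\hsAt$-subformulas in advance, are taken from~\cite{BMMP17}. Interchangeability is a form of the classical syntactic congruence. The closest relative of our upper bound is the work of Bozzelli, Montanari, and Peron~\cite{BMP21}, who bound the shortest representatives of tree-shaped \emph{descriptors} of traces and use them in an alternating algorithm. Counting the types of the prefixes of a trace is in the spirit of~\cite{MMP18,BMP21}, and we claim no novelty for that step. The complexity of second-order Boolean logic is known~\cite{Loh12,Luc16,HKLV16}, and we reprove the part that we need. Keeping sets of scattered subwords apart with fresh letters is a familiar idea in the study of Simon's congruence~\cite{KKS15}. The importance of reading the last state with $\hsA$ under homogeneity was pointed out, for another fragment, in~\cite{BMPS24}.

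Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:short}, \ref{sec:upper}, and~\ref{sec:lower} carry out the three stages, assuming only textbook facts about automata, Turing machines, and prenex forms.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\dots,j\}$. For a non-empty word $w$, $\fst(w)$ and $\lst(w)$ are its first and last letters, and $\Pref(w)$ and $\Suff(w)$ are the sets of its non-empty proper prefixes and suffixes. A \emph{subsequence} of $w$ is a word obtained by deleting any number of its letters. The class $\AEXP$ consists of the problems decided by alternating Turing machines (ATMs)~\cite{CKS81} in time $2^{n^{O(1)}}$ with $n^{O(1)}$ alternations. Hardness refers to polynomial-time many-one reductions.

\subsection{Kripke structures and regular expressions}

A (finite) \emph{Kripke structure} $\Ku=(\Prop,S,R,\mu,s_0)$ has finite sets $\Prop$ of proposition letters and $S$ of states, transitions $R\subseteq S\times S$, a labeling $\mu:S\to2^{\Prop}$, and an initial state $s_0$. A \emph{trace} is a non-empty word over $S$ in which consecutive states are related by $R$. It is \emph{initial} if it begins with $s_0$. We apply $\mu$ to words letter by letter.

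\emph{Regular expressions} are given by $r::=\varepsilon\mid\phi\mid r\cup r\mid r\cdot r\mid r^*$, where $\phi$ is a propositional formula over $\Prop$, matching any single letter of $2^{\Prop}$ that satisfies it. The language $\Lang(r)$ of $r$ is accepted by a nondeterministic finite automaton (NFA) with at most $2|r|$ states and no $\varepsilon$-moves.

\subsection{The logic $\HS$ and its maximal fragments}

We consider the formulas
\[
\psi::=r\mid\neg\psi\mid\psi\wedge\psi\mid\langle X\rangle\psi,
\qquad X\in\{A,\overline{A},B,\overline{B},E,\overline{E}\},
\]
with the usual derived connectives and $[X]\psi=\neg\langle X\rangle\neg\psi$. For a trace $\rho$, we let $\Ku,\rho\models r$ iff $\mu(\rho)\in\Lang(r)$. We let $\Ku,\rho\models\langle X\rangle\psi$ iff $\Ku,\rho'\models\psi$ for some trace $\rho'$ meeting the condition for $X$:
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
A: & \fst(\rho')=\lst(\rho), & B: & \rho'\in\Pref(\rho), & E: & \rho'\in\Suff(\rho),\\[2pt]
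\overline{A}: & \lst(\rho')=\fst(\rho), & \overline{B}: & \rho\in\Pref(\rho'), & \overline{E}: & \rho\in\Suff(\rho').
\end{array}
\]
The MC problem asks, given $\Ku$ and $\varphi$, whether every initial trace satisfies $\varphi$, in symbols $\Ku\models\varphi$. This is the semantics of~\cite{BMMP17}. MC under homogeneity is the special case in which every atomic formula is $p^*$ for some $p\in\Prop$.

We write $|\varphi|$ for the length of $\varphi$ and $\dB(\varphi)$ for the nesting depth of $\hsB$ in it. An occurrence of a modality is \emph{universal} if it lies under an odd number of negations, and \emph{existential} otherwise. The \emph{alternation depth} $\Upsilon(\varphi)$ is the largest number of switches between the two kinds along a branch of the syntax tree, when only $\hsBt$ and $\hsEt$ are counted.

The \emph{mirror image} $\Ku^{\mathrm{rev}}$ of $\Ku$ has all transitions reversed. The mirror image $\varphi^{\mathrm{rev}}$ of $\varphi$ has all regular expressions reversed, and $A,B,\overline{B}$ exchanged with $\overline{A},E,\overline{E}$, respectively. The semantic clauses are symmetric, so that
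\begin{equation}\label{eq:mirror}
\Ku,\rho\models\varphi\iff\Ku^{\mathrm{rev}},\rho^{\mathrm{rev}}\models\varphi^{\mathrm{rev}},
\end{equation}
where $\rho^{\mathrm{rev}}$ is $\rho$ read backwards.

\section{Exponential-size traces for $\FragB$}\label{sec:short}

In this section, we show that every trace can be replaced, in all contexts at once, by one of exponential length. Fix $\Ku$ and an $\FragB$ formula $\varphi$, and omit $\Ku$ from the satisfaction relation. Let $Q$ be the state set of the disjoint union of the NFAs for the regular expressions in $\varphi$, so that $|Q|\le2|\varphi|$.

\begin{definition}[Summary~\cite{BMMP17}]
The \emph{summary} of a trace $u$ is $\Summ(u)=(\fst(u),\Pi,\lst(u))$, where $\Pi\subseteq Q\times Q$ relates $q$ to $q'$ when some run on $\mu(u)$ leads from $q$ to $q'$.
\end{definition}

The prefixes of one trace share their first state, so they have at most $N=|S|\cdot2^{|Q|^2}$ summaries. A summary determines the truth of the subformulas of $\varphi$ of the forms $r$, $\hsA\chi$, and $\hsAt\chi$. Moreover, the relation $\Pi$ of a concatenation is the composition of those of its factors. Hence, if $\Summ(u)=\Summ(v)$ and $xuy$ is a trace, then $xvy$ is a trace and $\Summ(xuy)=\Summ(xvy)$.

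\begin{definition}[Interchangeability]
For $h\ge0$, two traces $u,v$ are \emph{$h$-interchangeable}, written $u\equiv_h v$, if $\Summ(u)=\Summ(v)$ and
\begin{equation}\label{eq:inter}
xuy\models\psi\iff xvy\models\psi
\end{equation}
for all $x,y\in S^*$ such that $xuy$ is a trace and all subformulas $\psi$ of $\varphi$ with $\dB(\psi)\le h$.
\end{definition}

This is an equivalence relation, and $u\equiv_h v$ implies $uz\equiv_h vz$ whenever $vz$ is a trace. For $h>0$, let $P_h(u)$ be the set of $\equiv_{h-1}$-classes of the members of $\Pref(u)$. Let $P_0(u)=\emptyset$.

\begin{lemma}\label{lem:key}
If $\Summ(u)=\Summ(v)$ and $P_h(u)=P_h(v)$, then $u\equiv_h v$.
\end{lemma}

\begin{proof}
We prove~\eqref{eq:inter} by induction on $\psi$, for all $x,y$ simultaneously. Boolean connectives are immediate, and the cases $r$, $\hsA\chi$, and $\hsAt\chi$ follow from $\Summ(xuy)=\Summ(xvy)$. The modalities $\hsBt$ and $\hsEt$ only lengthen $y$ or $x$, so the induction hypothesis applies to the longer context.

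Let $\psi=\hsB\chi$, so that $\dB(\chi)\le h-1$. By symmetry, it suffices to turn a proper prefix of $xuy$ that satisfies $\chi$ into one of $xvy$. There are three cases.
\begin{itemize}
\item It is a prefix of $x$, possibly $x$ itself. Then it is also a proper prefix of $xvy$.
\item It is $xu'$ with $u'\in\Pref(u)$. Since $P_h(u)=P_h(v)$, there is $v'\in\Pref(v)$ with $u'\equiv_{h-1}v'$. Then $xv'\models\chi$ by the definition of $\equiv_{h-1}$.
\item It is $xuy'$ with $0\le|y'|<|y|$. Then $xvy'\models\chi$ by the induction hypothesis.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Exponential-size traces]\label{thm:short}
Every trace is $h$-interchangeable with a trace of length at most $L_h=N+N^2+\dots+N^{h+1}$.
\end{theorem}

\begin{proof}
We first show, by induction on $h$, that the non-empty prefixes $u$ of any trace, including the trace itself, lie in at most $L_h$ classes of $\equiv_h$. By Lemma~\ref{lem:key}, it suffices to count the pairs $(\Summ(u),P_h(u))$. For $h=0$ there are at most $N$. For $h>0$, the set $P_h(u)$ can only grow as $u$ gets longer, and it has at most $L_{h-1}$ elements. It therefore takes at most $L_{h-1}+1$ values, and there are at most $N(L_{h-1}+1)=L_h$ pairs.

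Now let $\rho$ be a shortest trace in its $\equiv_h$-class. If $\rho=vz$ and $u\equiv_h v$ for some $u\in\Pref(v)$, then $uz$ is a shorter trace in the same class. So the $|\rho|$ non-empty prefixes of $\rho$ lie in distinct classes, and $|\rho|\le L_h$.
\end{proof}

\section{Membership in $\AEXP$ of MC for $\FragB$}\label{sec:upper}

Let $L=L_{\dB(\varphi)}$, which is singly exponential in the size of $(\Ku,\varphi)$, and call a trace \emph{short} if its length is at most $L$. By Theorem~\ref{thm:short}, no truth value changes if we consider only short initial traces, let $\hsA$ and $\hsAt$ select only short traces, and let $\hsBt$ and $\hsEt$ move from $\rho$ only to traces $\rho x$ and $x\rho$ with $x$ short. Note that $\rho$ itself need not be short.

\begin{theorem}\label{thm:upper}
MC for $\FragB$ and for $\FragE$ is in $\AEXP$.
\end{theorem}

\begin{proof}
For $\FragB$, push negations to the atoms and universally choose a short initial trace. Then descend through the formula, choosing existentially at disjunctions and diamonds and universally at conjunctions and boxes, under the restrictions above. At a possibly negated regular expression, test the current trace deterministically. There are at most $|\varphi|$ rounds of choices, each adding at most $L$ states to the trace. So the time is singly exponential and there are at most $|\varphi|$ alternations.

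For $\FragE$, by~\eqref{eq:mirror}, do the same on the mirror images, starting from the short traces that \emph{end} in $s_0$.
\end{proof}

This proves the upper bound of Theorem~\ref{thm:main}. We also recover the finer statement of~\cite{BMMP17}, in which only $\hsBt$ and $\hsEt$ are charged for alternations.

\begin{proposition}\label{prop:alt}
Both problems are decided by singly exponential-time ATMs that make at most $\Upsilon(\varphi)+2$ alternations on input $(\Ku,\varphi)$.
\end{proposition}

\begin{proof}
We treat $\FragB$; the other fragment is mirrored as before. We write out the evaluation as one sentence. Its variables $x$ range over short traces, and for each subformula $\alpha$ of the form $\hsA\chi$ or $\hsAt\chi$ there is a variable $Z_\alpha$ ranging over subsets of $S$. Terms $t$ are built from trace variables by concatenation and by truncation $t_{\le i}$ to at most $i$ letters. The translation $\psi[t]$ commutes with Boolean connectives, $r[t]$ is the test $\mu(t)\in\Lang(r)$, and, with $x$ fresh,
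\begin{gather*}
\begin{aligned}
(\hsA\chi)[t]&=\bigl(\lst(t)\in Z_{\hsA\chi}\bigr), &\quad
(\hsBt\chi)[t]&=\exists x\,(tx\text{ is a trace}\wedge\chi[tx]),\\
(\hsAt\chi)[t]&=\bigl(\fst(t)\in Z_{\hsAt\chi}\bigr), &\quad
(\hsEt\chi)[t]&=\exists x\,(xt\text{ is a trace}\wedge\chi[xt]),
\end{aligned}\\
(\hsB\chi)[t]=\bigvee_{i=1}^{|\varphi|L}\bigl(i<|t|\wedge\chi[t_{\le i}]\bigr).
\end{gather*}
The sentence says that there exist sets $Z_\alpha$ such that $\forall x\,(\fst(x)=s_0\to\varphi[x])$ and, for all $s\in S$ and all $\alpha$,
\[
s\in Z_{\hsA\chi}\leftrightarrow\exists x\,(\fst(x)=s\wedge\chi[x]),\qquad
s\in Z_{\hsAt\chi}\leftrightarrow\exists x\,(\lst(x)=s\wedge\chi[x]),
\]
these equivalences being listed as conjuncts. No term denotes a word longer than $|\varphi|L$. By induction on subformulas, the equivalences hold exactly when each $Z_\alpha$ is the set of states that satisfy $\alpha$ as one-state traces, and then $\psi[t]$ expresses $t\models\psi$ whenever $t$ denotes a trace. So the sentence is true iff $\Ku\models\varphi$. Its size is $(|\varphi|L)^{O(|\varphi|)}$, which is singly exponential.

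Expand the equivalences and push negations inward. Every branch of the result meets the existential block of the $Z_\alpha$ (possibly empty), then one quantifier $\forall x$ or $\exists x$, and then at most $\Upsilon(\varphi)+1$ blocks arising from $\hsBt$ and $\hsEt$. Rename bound variables apart, and move to the front the first maximal blocks of all branches, then the second ones, and so on. This gives a prenex sentence with at most $\Upsilon(\varphi)+3$ blocks. The ATM writes it down, chooses values block by block, and evaluates the quantifier-free part deterministically.
\end{proof}

\section{Hardness for $\AEXP$ of MC for $\BEbar$}\label{sec:lower}

We reduce from the truth of \emph{second-order Boolean sentences} of the form
\[
\Phi=\Qu_1X_1\cdots\Qu_kX_k\;\theta,\qquad\Qu_j\in\{\exists,\forall\}.
\]
Each variable $X_j$ has an arity $m_j\ge0$, given in unary, and ranges over the functions $\{0,1\}^{m_j}\to\{0,1\}$. Variables of arity $0$ are called \emph{bits}. The matrix $\theta$ is a Boolean combination of atoms $X_j(y_1,\dots,y_{m_j})$ whose arguments are bits quantified after $X_j$. The next fact is known (see~\cite[Sections 2 and 3]{HKLV16}, and~\cite{Loh12,Luc16}). We include the usual tableau argument.

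\begin{proposition}\label{prop:so}
Deciding the truth of such sentences is $\AEXP$-hard.
\end{proposition}

\begin{proof}
Take an ATM $\M$ for a problem in $\AEXP$. We may assume that it has one tape and starts in an existential state, and that each configuration has a $0$-successor and a $1$-successor, halting configurations being their own successors. A \emph{phase} is a maximal stretch of existential, or of universal, configurations. Given an input $w$, choose $n\ge|w|+2$, polynomial in $|w|$, such that all computations on $w$ have at most $n$ phases and halt within $2^{n-2}$ steps. We may then use a circular tape of $2^n$ cells, and record the number of the current phase in the control state. We identify $[0,2^n-1]$ with $\{0,1\}^n$.

Functions $C_1,\dots,C_n$ of arity $n$ select a computation: at time $t$, if in phase $j$, move to the $C_j(t)$-successor. Once $C_1,\dots,C_{j-1}$ are fixed, varying $C_j$ yields exactly the possible courses of phase $j$. So $\M$ accepts $w$ iff $\exists C_1\forall C_2\cdots\Qu C_n$ the selected computation does not reject.

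Write configurations as circular words over an alphabet $\Delta$ of polynomial size, attaching the control state to the scanned cell. If three adjacent cells hold $a,b,c$ at time $t$, then the middle one next holds a symbol $\delta(a,b,c,e)$, where $e=C_{j(a,b,c)}(t)$. Here $j(a,b,c)$ is the phase recorded in the triple if it contains the head, and is $1$ otherwise, when $e$ is irrelevant. (On triples with several heads, $\delta$ and $j$ are arbitrary.) Take functions $T_a$ of arity $2n$, for $a\in\Delta$, and $n$-tuples of bits $t,t',p^-,p,p^+$. Let $\theta$ be the conjunction, over all $a,b,c\in\Delta$ and $e\in\{0,1\}$, of the following conditions.
\begin{enumerate}
\item If $t=0$ and cell $p$ initially holds $a$, then $T_a(t,p)$.
\item If $t'=t+1$ and $p^{\pm}\equiv p\pm1\pmod{2^n}$, then
\[
T_a(t,p^-)\wedge T_b(t,p)\wedge T_c(t,p^+)\wedge\bigl(C_{j(a,b,c)}(t)=e\bigr)\;\to\;T_{\delta(a,b,c,e)}(t',p).
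\]
\item If $a$ contains a rejecting state, then $\neg T_a(t,p)$.
\end{enumerate}
This formula has polynomial size: at most $|w|+1$ cells initially differ from a blank, and incrementing flips a bit iff all lower bits are $1$. The tableau of the selected computation, in which $T_a(t,p)$ means that cell $p$ holds $a$ at time $t$, satisfies 1 and 2 for all values of the bits. By induction on $t$, every solution of 1 and 2 contains this tableau. So 1--3 have a solution iff the computation does not reject, and $\M$ accepts $w$ iff
\[
\exists C_1\forall C_2\cdots\Qu C_n\;\exists(T_a)_{a\in\Delta}\;\forall t,t',p^-,p,p^+\;\theta.\qedhere
\]
\end{proof}

Next we let words denote functions. For arity $m$, use the alphabet $\{\$\}\cup\{a_i^0,a_i^1\mid i\in[1,m]\}$. An \emph{arbitrary} word $w$ over it denotes the function $f_w$ given by
\[
f_w(b_1,\dots,b_m)=1\iff a_m^{b_m}\cdots a_1^{b_1}\;\$\;a_1^{b_1}\cdots a_m^{b_m}\text{ is a subsequence of }w.
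\]
In particular, for $m=0$ a word denotes $1$ iff it contains $\$$.

\begin{lemma}\label{lem:onto}
Every function $f:\{0,1\}^m\to\{0,1\}$ is denoted by some word.
\end{lemma}

\begin{proof}
For $m=0$, take $\$$ or the empty word. For $m>0$, let $w_0$ and $w_1$ denote, by induction, the $(m-1)$-ary functions obtained by fixing the last argument of $f$ to $0$ and to $1$. Then $a_m^0w_0a_m^0\,a_m^1w_1a_m^1$ denotes $f$, because $a_m^b$ occurs in it exactly twice, on either side of $w_b$.
\end{proof}

\begin{theorem}\label{thm:lower}
MC for $\BEbar$ and for $\EBbar$ is $\AEXP$-hard.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:so}, it suffices to reduce from the truth of a sentence $\Phi$ as above.

\emph{The structure.} For $j\in[1,k]$, let $\Gamma_j$ be a separate copy of the alphabet for arity $m_j$, with letters $\$_j$ and $a_{j,i}^b$. The states of $\Ku$ are these letters and separators $\#_0,\dots,\#_k$. Each state $s$ is also a proposition letter, and $\mu(s)=\{s\}$. For each $j\in[1,k]$, there are transitions from all of $\{\#_j\}\cup\Gamma_j$ to all of $\Gamma_j\cup\{\#_{j-1}\}$. The initial state is $\#_0$. It has no successor, so the only initial trace is $\#_0$. The traces from $\#_j$ to $\#_0$, which we call \emph{$j$-traces}, are exactly the words
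\[
\#_j\,w_j\cdots\#_2\,w_2\,\#_1\,w_1\,\#_0\qquad(w_\ell\in\Gamma_\ell^*).
\]
Such a trace assigns the value $f_{w_\ell}$ to $X_\ell$ for each $\ell\le j$. We use the regular expressions $\first(s)=s\cdot\top^*$ and $\last(s)=\top^*\cdot s$.

\emph{The matrix.} Let $\seq(\beta_1)=\hsB\beta_1$ and $\seq(\beta_1,\dots,\beta_d)=\hsB(\beta_d\wedge\seq(\beta_1,\dots,\beta_{d-1}))$. This formula says that $\beta_1,\dots,\beta_d$ hold on proper prefixes of strictly increasing lengths. Translate a bit $y=X_\ell$ as $\widehat{y}=\hsB\last(\$_\ell)$, and an atom $X_j(y_1,\dots,y_m)$ as
\[
\seq\bigl(\alpha_m,\dots,\alpha_1,\last(\$_j),\alpha_1,\dots,\alpha_m\bigr),
\quad\text{where }
\alpha_i=\bigl(\widehat{y_i}\wedge\last(a_{j,i}^1)\bigr)\vee\bigl(\neg\widehat{y_i}\wedge\last(a_{j,i}^0)\bigr).
\]
For $m=0$ the two translations coincide. Let $\rho$ be a $k$-trace, and let $b_i$ be the value it assigns to $y_i$. Since $y_i$ is quantified after $X_j$, its word lies to the left of $w_j$. So a prefix of $\rho$ that ends inside $w_j$ satisfies $\widehat{y_i}$ iff $b_i=1$. It follows that a prefix of $\rho$ satisfies $\alpha_i$ iff it ends in $a_{j,i}^{b_i}$. The translated atom therefore holds on $\rho$ iff $f_{w_j}(b_1,\dots,b_m)=1$. Let $\varphi_k$ be $\theta$ with all atoms translated.

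\emph{The quantifiers.} For $j=k,\dots,1$, let
\[
\varphi_{j-1}=
\begin{cases}
\hsEt\,(\first(\#_j)\wedge\varphi_j)&\text{if }\Qu_j=\exists,\\
{[\overline{E}]}\,(\first(\#_j)\to\varphi_j)&\text{if }\Qu_j=\forall.
\end{cases}
\]
We claim that a $j$-trace satisfies $\varphi_j$ iff its assignment satisfies $\Qu_{j+1}X_{j+1}\cdots\Qu_kX_k\,\theta$. We have just seen this for $j=k$. The left extensions of a $(j-1)$-trace $\rho$ that begin with $\#_j$ are the traces $\#_jw\rho$ with $w\in\Gamma_j^*$, and by Lemma~\ref{lem:onto} the functions $f_w$ are exactly the possible values of $X_j$. So the claim passes from $j$ to $j-1$. For $j=0$ it says that $\Ku\models\varphi_0$ iff $\Phi$ is true. Both $\Ku$ and the $\BEbar$ formula $\varphi_0$ are built in polynomial time.

Finally, the only trace of $\Ku^{\mathrm{rev}}$ that satisfies $\#_0^*$ is $\#_0$. By~\eqref{eq:mirror}, $\Phi$ is true iff $\Ku^{\mathrm{rev}}\models\#_0^*\to\varphi_0^{\mathrm{rev}}$, and this is an $\EBbar$ formula.
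\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}. The reduction makes so little use of regular expressions that it also gives the following.

\begin{corollary}\label{cor:hom}
Under the homogeneity assumption, MC is $\AEXP$-complete for each of $\ABEbar$, $\AbarEBbar$, $\FragB$, and $\FragE$.
\end{corollary}

\begin{proof}
Membership is a special case of Theorem~\ref{thm:upper}. In the proof of Theorem~\ref{thm:lower}, $\last(s)$ is equivalent to $\hsA s^*$. The atom $\first(s)$ is evaluated only on traces with at least two states, where it is equivalent to $\hsB s^*$. After these replacements, $\varphi_0$ is in $\ABEbar$, the formula $\#_0^*\to\varphi_0^{\mathrm{rev}}$ is in $\AbarEBbar$, and all their atoms have the form $p^*$.
\end{proof}

\begin{remark}
As noted in~\cite{BMMP17}, Theorem~\ref{thm:main} also holds in the \emph{strict} semantics, where traces must have at least two states. For the upper bound, relativize $\varphi$ and each of its modalities to $\top\cdot\top\cdot\top^*$. For the lower bound, give $\#_0$ a new successor $z$ that has no successors, and append $z$ to all $j$-traces. The argument is unchanged, since the prefixes it uses end in some $\Gamma_j$ and thus have at least two states. In the mirror image, make $z$ initial and use the premise $z\cdot\#_0$.
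\end{remark}

\section{Conclusions}

We have reproved the $\AEXP$-completeness of MC for $\FragB$ and $\FragE$ with regular expressions, and extended it to the homogeneous semantics. Two observations carry the proof. The class of a trace is determined by its summary and by a set that only grows along the trace. Prepending an arbitrary word amounts to quantifying over a Boolean function, whose values $\hsB$ can read. Under homogeneity, our reduction needs $\hsA$ to see the last state of a prefix, so it does not determine the complexity of $\BEbar$ and $\EBbar$ in that setting.

\begin{thebibliography}{99}
\small

\bibitem{BMMP17}
L.~Bozzelli, A.~Molinari, A.~Montanari, and A.~Peron.
On the complexity of model checking for syntactically maximal fragments of the interval temporal logic HS with regular expressions.
In \emph{GandALF 2017}, EPTCS 256, pp.~31--45. arXiv:1709.02094.

\bibitem{BMMP20}
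L.~Bozzelli, A.~Molinari, A.~Montanari, and A.~Peron.
Model checking interval temporal logics with regular expressions.
\emph{Information and Computation} 272, 2020.

\bibitem{BMP21}
L.~Bozzelli, A.~Montanari, and A.~Peron.
Complexity analysis of a unifying algorithm for model checking interval temporal logic.
\emph{Information and Computation} 280, 2021. Conference version in \emph{TIME 2019}.

\bibitem{BMPS24}
L.~Bozzelli, A.~Montanari, A.~Peron, and P.~Sala.
The addition of temporal neighborhood makes the logic of prefixes and sub-intervals EXPSPACE-complete.
\emph{Logical Methods in Computer Science} 20(1), 23:1--23:57, 2024.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM} 28(1), 114--133, 1981.

\bibitem{HS91}
J.~Y. Halpern and Y.~Shoham.
A propositional modal logic of time intervals.
\emph{Journal of the ACM} 38(4), 935--962, 1991.

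\bibitem{HKLV16}
M.~Hannula, J.~Kontinen, M.~L\"uck, and J.~Virtema.
On quantified propositional logics and the exponential time hierarchy.
In \emph{GandALF 2016}. arXiv:1609.04097.

\bibitem{KKS15}
P.~Karandikar, M.~Kufleitner, and Ph.~Schnoebelen.
On the index of Simon's congruence for piecewise testability.
\emph{Information Processing Letters} 115(4), 2015. arXiv:1310.1278.

\bibitem{Loh12}
M.~Lohrey.
Model-checking hierarchical structures.
\emph{Journal of Computer and System Sciences} 78(2), 2012.

\bibitem{LM15}
A.~Lomuscio and J.~Michaliszyn.
Model checking epistemic Halpern--Shoham logic extended with regular expressions.
arXiv:1509.00608, 2015.

\bibitem{Luc16}
M.~L\"uck.
Complete problems of propositional logic for the exponential hierarchy.
arXiv:1602.03050, 2016.

\bibitem{Mol19}
A.~Molinari.
\emph{Model checking: the interval way}.
PhD thesis, University of Udine, 2019. arXiv:1901.03880.

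\bibitem{MMMPP16}
A.~Molinari, A.~Montanari, A.~Murano, G.~Perelli, and A.~Peron.
Checking interval properties of computations.
\emph{Acta Informatica} 53, 2016. arXiv:1601.03195.

\bibitem{MMP18}
A.~Molinari, A.~Montanari, and A.~Peron.
Model checking for fragments of Halpern and Shoham's interval temporal logic based on track representatives.
\emph{Information and Computation} 259, 2018. arXiv:1709.01849.

\end{thebibliography}

\end{document}
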